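# The monotonicity threshold for Navier–Stokes–Fourier–Korteweg shock profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that, for fixed viscosity, heat conductivity and capillarity, sufficiently weak Lax shocks of the Navier–Stokes–Fourier–Korteweg system have monotone profiles, unique among monotone profiles. We determine exactly when the profile is monotone, for all values of the three coefficients and all Mach numbers up to a bound depending only on the adiabatic exponent. It is monotone if and only if the capillarity is at most an explicit number $\kappa_*$, and otherwise it oscillates infinitely often. Pointwise estimates of every order hold uniformly up to and including $\kappa_*$.

At arbitrary amplitude the profile exists and is unique among all profiles. It is monotone for every heat conductivity if $4\kappa\le\mu^2v_-^3$. We also show that the dichotomy fails for strong shocks, which can have non-monotone profiles with monotone tails.

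## 1. Introduction

### 1.1 Setting

In Lagrangian coordinates, the Dunn–Serrin model [4] is
$$
\begin{gathered}
v_t=u_x,\qquad u_t=T_x,\qquad \Big(e+\tfrac12kv_x^2+\tfrac12u^2\Big)_t=\Big(Tu+kv_xu_x+\frac{\alpha\theta_x}{v}\Big)_x,\\
T=-p+\frac{\mu u_x}{v}-kv_{xx}-\tfrac12k_vv_x^2 .
\end{gathered}\tag{1}
$$
The system studied by Han [11] is the **polytropic case**
$$
p=\frac{R\theta}v,\qquad e=\frac{R\theta}{\gamma-1},\qquad k=\frac{\kappa}{v^5},\qquad \gamma>1,\quad R,\mu,\alpha,\kappa>0\ \text{ constant}.
$$
Theorem 1 below allows any smooth positive $\mu(v,\theta)$, $\alpha(v,\theta)$, $k(v)$, and any fluid satisfying the following Bethe–Weyl conditions.

**(H)** The functions $p,e,s$ are smooth in $(v,\theta)\in(0,\infty)^2$, with $\theta\,ds=de+p\,dv$ and $p,\,-p_v,\,p_\theta,\,e_\theta>0$. The range of $s(v,\cdot)$ is an interval $(s_0,\infty)$ independent of $v$, where $s_0\ge-\infty$. Writing $\hat e,\hat p$ for $e,p$ as functions of $(v,s)$, we have $\hat p_{vv}>0$.

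It follows that $e_v+p=\theta p_\theta$, that $s_v,s_\theta,\hat p_s,\hat e_{ss}>0$, and that the sound speed $c$ satisfies $c^2=-\hat p_v=-p_v+\theta p_\theta^2/e_\theta$.

A **profile** is a nonconstant classical solution $(v,u,\theta)(\xi)$, $\xi=x-\sigma t$, with limits $(v_\pm,u_\pm,\theta_\pm)$ as $\xi\to\pm\infty$, where $v_\pm,\theta_\pm>0$. Nothing is assumed about its derivatives at infinity. We take $\sigma>0$. The case $\sigma<0$ follows from the reflection $(\xi,u,\sigma)\mapsto(-\xi,-u,-\sigma)$.

The end states form a **Lax shock** if $c_+<\sigma<c_-$ and, with $[q]=q_+-q_-$,
$$
[u]=-\sigma[v],\qquad [p]=-\sigma^2[v],\qquad [e]=-\tfrac12(p_++p_-)[v].\tag{2}
$$

### 1.2 Previous results

Without capillarity, Gilbarg [7] obtained unique monotone profiles of every amplitude. Without heat conduction, in barotropic models, the profile equations are again planar. Existence, monotonicity and oscillation for such models are studied by Hagan and Slemrod [10], Boldrini [1], Humpherys [14], and Folino, Lattanzio and Plaza [6]. For the scalar KdV–Burgers equation, Bona and Schonbek [2] found the exact threshold between monotone and oscillatory profiles.

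With both effects present, the profile equations are three-dimensional. Hagan and Serrin [9] gave sufficient conditions for the existence of shock layers, using the entropy as a Lyapunov function together with LaSalle's principle. Grinfeld [8] constructed nonisothermal phase boundaries.

The best result I know on monotonicity and pointwise bounds is Han's [11, Theorem 1.1]. It concerns the polytropic case with fixed $\mu,\alpha,\kappa$ and $v_+-v_-<\varepsilon_0$, where $\varepsilon_0$ depends on these coefficients and on the left state. It gives a monotone profile, uniqueness among monotone profiles, and estimates for derivatives up to order four. It is used in the stability theory of [12].

### 1.3 Results

**Theorem 1 (arbitrary amplitude).** Assume (H) and $\sigma>0$.

(a) A profile exists if and only if the end states form a Lax shock. It is unique up to translation among all profiles, and it converges exponentially at both ends.

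(b) If $\mu^2\ge4v^2k$ on $[v_-,v_+]\times[\theta_+,\theta_-]$, then $v'>0$, $u'<0$ and $\theta'<0$ on $\mathbb R$, whatever $\alpha$ is. In the polytropic case the condition is
$$
4\kappa\le\mu^2v_-^3 .\tag{3}
$$
Under (3), each of $v',-u',-\theta'$ lies between two positive multiples of $(v-v_-)(v_+-v)$. For fixed coefficients, the multiples are uniform for $(v_\pm,\theta_\pm)$ in a compact set.

The remaining results concern the polytropic case. Let $M=\sigma/c_+>1$ be the Mach number, and put
$$
\delta=1-M^{-2}=\frac{(\gamma+1)(v_+-v_-)}{2v_+},\qquad \beta=\frac{(\gamma-1)(1-\delta)}\gamma,
$$
$$
m=\frac{\mu}{\sigma v_+},\qquad \tau=\frac{(\gamma-1)\alpha}{R\sigma v_+},\qquad \nu=m+\beta\tau,\qquad K=\frac{\kappa}{\sigma^2v_+^5}.
$$
The second formula for $\delta$ is checked in Section 4. Define
$$
\mathcal K(\lambda)=\frac\nu\lambda-\frac{\delta}{\lambda^2}+\frac{\beta\tau^2}{1-\tau\lambda},\qquad
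K_*=\max_{0<\lambda\le1/(2\tau)}\mathcal K(\lambda),\qquad \kappa_*=\sigma^2v_+^5K_* .\tag{4}
$$
The first two terms of $\mathcal K$ have their maximal sum at $\lambda=2\delta/\nu$. Hence
$$
K_*\le\frac{\nu^2}{4\delta}+2\beta\tau^2,\qquad\text{and}\qquad K_*>\frac{\nu^2}{4\delta}\quad\text{if }4\delta\le\beta.\tag{5}
$$
For weak shocks this gives
$$
\kappa_*=(1+O(\delta))\,\frac{v_+^4}{2(\gamma+1)(v_+-v_-)}\Big(\mu+\frac{(\gamma-1)^2\alpha}{\gamma R}\Big)^2 .
$$

**Theorem 2 (exact threshold).** There are $\delta_0,C>0$ depending only on $\gamma$, and $C_j>0$ depending only on $\gamma$ and $j$, such that the following holds for every Lax shock with $\delta\le\delta_0$ and all $\mu,\alpha,\kappa>0$.

(a) If $\kappa>\kappa_*$, then $v-v_+$, $u-u_+$ and $\theta-\theta_+$ change sign infinitely often as $\xi\to+\infty$.

(b) If $\kappa\le\kappa_*$, then $v'>0$, $u'=-\sigma v'<0$ and $\theta'<0$ on $\mathbb R$. With $J=\frac{\gamma+1}{2\nu v_+}(v-v_-)(v_+-v)$,
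$$
C^{-1}J\le v'\le CJ,\qquad |v'-J|\le C\Big(\delta+\frac\kappa{\kappa_*}\Big)J,\tag{6}
$$
$$
\Big|\frac{R\theta'}{p_+}+(\gamma-1)v'\Big|\le C\delta v',\qquad
|\partial_\xi^jv|+\frac R{p_+}|\partial_\xi^j\theta|\le C_j\Big(\frac\delta\nu\Big)^{j-1}v'\quad(j\ge1).\tag{7}
$$

Theorems 1(a) and 2 contain Han's theorem. Indeed, fix the coefficients, let $(v_-,\theta_-)$ range over a compact set, and let $\varepsilon=v_+-v_-\to0$. Then $\delta$ is comparable to $\varepsilon$ and $\kappa/\kappa_*=O(\varepsilon)$. The quantities $\sigma$, $p_+$ and $\frac{\gamma+1}{2\nu v_+}$ differ by $O(\varepsilon)$ from $c_-$, $p_-$ and Han's constant $C_*$. The exponential decay follows by integrating (6).

**Theorem 3 (oscillation at arbitrary Mach number).** Consider any Lax shock in the polytropic case.

(a) There is $C_0=C_0(\gamma)$ such that, if $K>K_*$ and $K\ge C_0\tau(m+\tau)$, then $v-v_+$, $u-u_+$ and $\theta-\theta_+$ change sign infinitely often as $\xi\to+\infty$.

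(b) Suppose $v_+/v_->(3\gamma-1)/(\gamma+1)$, which occurs for strong shocks when $\gamma<3$. Then $v_1:=p_-/\sigma^2>v_-$. Fix $\mu,\kappa$ with $4\kappa(v_1-v_-)>\mu^2v_1^4$. For each $n$ and all sufficiently large $\alpha$, the function $v'$ changes sign at least $n$ times, yet $v',u',\theta'$ have no zeros outside a bounded interval.

Theorem 3 shows that the first two theorems are sharp in the following senses.

* By (b), the bound on the Mach number in Theorem 2 cannot be dropped when $\gamma<3$. The ratio $(3\gamma-1)/(\gamma+1)$ is Rayleigh's threshold for an isothermal subshock [15].
* By (a) and (5), the profile oscillates if $4\delta\kappa>\mu^2v_+^3$ and $\alpha$ is small. Both $\delta$ and $v_-/v_+$ tend to $1$ as $M,\gamma\to\infty$. So the constant $4$ in (3) cannot be replaced by a smaller constant independent of $\gamma$.

**What is new.** To my knowledge, Theorems 1(b), 2 and 3 are new. Theorem 1(a) removes the smallness and monotonicity restrictions from Han's existence and uniqueness statement. Its proof uses the method of Hagan and Serrin [9]. I have not been able to compare their hypotheses with (H), and I claim no novelty for that method or for bare existence.

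The inequality $\mu^2\ge4v^2k$ is familiar from effective velocities in barotropic models; see [5]. Section 6.3 uses a three-dimensional version of the classical invariant-triangle argument for Fisher–KPP fronts.

I do not compute $\delta_0$, and I do not determine the exact set of monotone profiles for strong shocks.

## 2. Existence and uniqueness

### 2.1 The first-order system

Let $(v,u,\theta)$ be a profile and put $w=\sqrt k\,v'$. Integrating (1) shows that $u+\sigma v$ is constant, that $T=-P(v)$ for an affine function $P$ of slope $-\sigma^2$, and that
$$
\sqrt k\,v'=w,\qquad \sqrt k\,w'=P(v)-p-\Lambda w,\qquad \ell\theta'=-H.\tag{8}
$$
Here
$$
\Lambda=\frac{\mu\sigma}{v\sqrt k},\qquad \ell=\frac{\alpha}{\sigma v},\qquad H=e-Q(v)-\tfrac12w^2,
$$
and $Q$ is some primitive of $-P$.

Since $v$ and $\theta$ converge, $|w'|\le C(1+|w|)$, so $\arctan w$ is Lipschitz. If $w$ did not tend to $0$ at one end, it would keep one sign and stay away from $0$ on intervals of fixed length tending to that end. This contradicts the convergence of $v$. Thus $w\to0$ at both ends.

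Now $w'$ and $\theta'$ have limits, and these must vanish. So $(v_\pm,0,\theta_\pm)$ are equilibria of (8):
$$
P(v_\pm)=p_\pm,\qquad Q(v_\pm)=e_\pm .
$$
These equations determine $P$ and $Q$ and imply (2). Conversely, under (2) such $P,Q$ exist, and every orbit of (8) joining the two equilibria gives a profile.

The next lemma is a form of the classical Bethe–Weyl theorem [16].

**Lemma 4.** Suppose (8) has two equilibria, with volumes $v_1<v_2$. Then $s_1>s_2$ and $c_1>\sigma>c_2$, there is no other equilibrium, and
$$
\hat e(v,s_2)\le Q(v)\quad(v\ge v_1),\qquad \hat p(v,s_2)\ge P(v)\quad(v\ge v_2).\tag{9}
$$

*Proof.* Let $\Gamma_i(v)=\hat e(v,s_i)-Q(v)$. Then $\Gamma_i'=P-\hat p(\cdot,s_i)$ is strictly concave, $\Gamma_i(v_i)=\Gamma_i'(v_i)=0$, and $\Gamma_i''(v_i)=c_i^2-\sigma^2$. Recall that $\hat e$ and $\hat p$ increase with $s$.

If $s_1\le s_2$, then $\Gamma_1(v_2)\le0\le\Gamma_1'(v_2)$. Concavity gives $\Gamma_1'>0$ on $(v_1,v_2)$, hence $\Gamma_1(v_2)>0$, a contradiction. So $s_1>s_2$.

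It follows that $\Gamma_1(v_2)>0$. Thus $\Gamma_1'$ is positive somewhere in $(v_1,v_2)$, and concavity gives $\Gamma_1''(v_1)>0$. Also $\Gamma_2'(v_1)>0=\Gamma_2'(v_2)$. Hence $\Gamma_2''(v_2)<0$, and $\Gamma_2'$ is positive on $[v_1,v_2)$ and negative on $(v_2,\infty)$. This gives (9).

Distinct equilibria have distinct volumes because $e_\theta>0$. Among three equilibria, the middle one would have both $c>\sigma$ and $c<\sigma$. ∎

### 2.2 Proof of Theorem 1(a)

From (8),
$$
H'=\theta s'+\Lambda wv'.\tag{10}
$$
Therefore $L=s-H/\theta$ satisfies
$$
L'=-\frac{\mu\sigma (v')^2}{v\theta}-\frac{\ell(\theta')^2}{\theta^2}.
$$
So $L$ is strictly decreasing on nonconstant orbits, and $L=s$ at equilibria. A profile thus has $s_->s_+$, and by Lemma 4 its end states form a Lax shock.

Conversely, take a Lax shock. Lemma 4 gives $v_-<v_+$ and $s_->s_+$, and hence $\theta_->\theta_+$. The characteristic polynomial of (8) at an equilibrium is, up to a constant factor,
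$$
\Big(k\lambda^2+\frac{\mu\sigma}v\lambda+\sigma^2+p_v\Big)(\ell\lambda+e_\theta)-\theta p_\theta^2=\sum_{i=0}^3a_i\lambda^i .
$$
Here $a_3,a_2>0$ and $a_0=e_\theta(\sigma^2-c^2)$.

At the right state all $a_i$ are positive and $a_2a_1>k\ell e_\theta(\sigma^2+p_v)>a_3a_0$. By the Routh–Hurwitz criterion, this state is a hyperbolic sink.

At the left state $a_0<0$, so there is a root $\lambda_u>0$. The other two roots have negative sum and positive product, hence negative real parts. The unstable manifold is therefore a smooth curve, tangent to
$$
\Big(1,\ \sqrt k\,\lambda_u,\ -\frac{\theta p_\theta}{\ell\lambda_u+e_\theta}\Big).\tag{11}
$$

Convexity of $\hat e$ in $s$ gives, for every $S>s_0$,
$$
L\ge S+\frac{Q(v)+\frac12w^2-\hat e(v,S)}\theta .\tag{12}
$$
On both branches of the unstable manifold $L<s_-$. Taking $S=s_-$ yields
$$
Q(v)+\tfrac12w^2<\hat e(v,s_-).\tag{13}
$$
This is impossible at $v=v_-$. So the branch that starts in $\{v<v_-\}$ stays there and is not a profile. This proves uniqueness.

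Consider the other branch. Let $v_0>v_+$ be the zero of $P$ and put $v^\sharp=2v_0-v_-$. Since $Q$ is symmetric about $v_0$, we have $Q(v^\sharp)=e_->\hat e(v^\sharp,s_-)$. By (13), the branch stays in $v_-<v<v^\sharp$, and $w$ is bounded on it.

Now use (12) twice. For a fixed $S\in(s_0,s_+)$, the numerator in (12) has a positive lower bound by (9), so $\theta$ is bounded away from $0$. With $S=s_-+1$, we see that $\theta$ is bounded above.

The branch is therefore global and precompact. By LaSalle's principle its limit set consists of equilibria with $L<s_-$. By Lemma 4 it converges to the right state. Both equilibria are hyperbolic, so the convergence is exponential. ∎

## 3. Proof of Theorem 1(b)

Put $Z=P(v)-p-\sigma w$. By (8) and (10),
$$
\begin{aligned}
w'&=\frac{Z-(\Lambda-\sigma)w}{\sqrt k},\\
Z'&=-\frac{\sigma}{\sqrt k}Z+\frac{p_\theta}{\ell}H+\frac{\sigma(\Lambda-2\sigma)-p_v}{\sqrt k}\,w,\\
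H'&=-\frac{e_\theta}{\ell}H+\frac{\theta p_\theta+\Lambda w}{\sqrt k}\,w .
\end{aligned}\tag{14}
$$
The hypothesis says that $\Lambda\ge2\sigma$ on the rectangle $[v_-,v_+]\times[\theta_+,\theta_-]$. By (11), we have $w,w',-\theta'>0$ near $-\infty$, and so $w,Z,H>0$ there. Let $(-\infty,\xi_1)$ be the maximal interval on which $w,Z,H>0$.

On this interval $v>v_-$ and $\theta<\theta_-$. From $H>0$ and (9) we get $e>\hat e(v,s_+)$, that is, $s>s_+$. From $Z>0$ we then get $P>p>\hat p(v,s_+)$, so $v<v_+$ by (9). Finally, $s>s_+$ and $v<v_+$ imply $\theta>\theta_+$.

So the orbit stays in the rectangle, where all off-diagonal coefficients in (14) are nonnegative. Each component $q$ of $\Phi=(w,Z,H)$ then satisfies $q'\ge-Cq$ and cannot vanish at a finite $\xi_1$. Hence $\xi_1=\infty$, which proves strict monotonicity.

For the two-sided bounds, note that the coefficients of (14) are bounded. Moreover, the coefficients of $Z$ in $w'$, of $H$ in $Z'$, and of $w$ in $H'$ have a positive lower bound. In the polytropic case these bounds have the stated uniformity, because $c_+<\sigma<c_-$ and, by (9) and (13), $w^2<2e_-$.

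Variation of constants along this cycle of three couplings gives $\min_i\Phi_i(\xi+1)\ge C^{-1}\max_i\Phi_i(\xi)$. Gronwall's inequality gives $\max_i\Phi_i(\xi+1)\le C\max_i\Phi_i(\xi)$. So $w$, $Z$ and $H$ are comparable on $\mathbb R$.

The quadratic $vP-(\gamma-1)Q$ vanishes at $v_\pm$. Therefore
$$
\frac{\gamma+1}2\sigma^2(v-v_-)(v_+-v)=vP-(\gamma-1)Q=v(Z+\sigma w)+(\gamma-1)\big(H+\tfrac12w^2\big).\tag{15}
$$
The right side is comparable to $w$, and so are $v'$, $-u'$ and $-\theta'$. ∎

## 4. The normalized polytropic system

From now on the gas is polytropic. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $\gamma$.

Divide volumes by $v_+$, pressures by $\sigma^2v_+$, and energies by $\sigma^2v_+^2$, keeping the same letters. Let $\Theta=pv$ and $E$ denote the normalized $R\theta$ and $w^2/2$. Then $v_+=1$ and $P(v)=p_++1-v$. Put
$$
g=\tfrac{\gamma+1}2,\qquad \varepsilon=1-v_-,\qquad X=1-v,\qquad f=vP-(\gamma-1)Q=g(v-v_-)(1-v).
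$$
Since $f_v(1)=\gamma p_+-1=-\delta$, we obtain
$$
\delta=g\varepsilon,\qquad f=\delta X-gX^2,\qquad p_+=\frac{1-\delta}\gamma,\qquad \beta=(\gamma-1)p_+ .
$$

Define $y$ by $dy=v\,d\xi$ and write a dot for $d/dy$. Then (8) becomes
$$
\dot v=v^{3/2}Y,\qquad K\dot Y=v^{1/2}(vP-\Theta)-mv^3Y,\qquad \tau\dot\Theta=(\gamma-1)(Q+E)-\Theta,\tag{16}
$$
where $E=KY^2/2$.

By (9) and (13), $0<Q\le Q+E<e_-$ on the profile. The last equation of (16) then gives $\Theta<\Theta_-<2$. Together with $v_-<v<v^\sharp$, this gives bounds valid for all shocks and all coefficients:
$$
\frac{\gamma-1}{\gamma+1}<v<4,\qquad 0<p\le C,\qquad KY^2\le C.\tag{17}
$$

A second set of variables removes $E$ from the momentum equation. Let
$$
W=v^{(\gamma-1)/2}Y,\qquad h=-\tau\dot\Theta=\Theta-(\gamma-1)(Q+E).
$$
Then $vP-\Theta=f-h-(\gamma-1)E$, and differentiation gives
$$
\dot X=-aW,\qquad K\dot W=b(f-h)-mv^3W,\qquad \dot h=-\frac h\tau+BW,\tag{18}
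$$
where
$$
a=v^{2-\gamma/2},\qquad b=v^{\gamma/2},\qquad B=(\gamma-1)(p+maW)a .
$$
In particular,
$$
h(y)=\int_{-\infty}^ye^{-(y-y')/\tau}(BW)(y')\,dy'.\tag{19}
$$
So $h>0$ as long as $W$ has been positive. In other words, strict monotonicity of $v$ implies that of $\theta$.

The right state is $(X,W,h)=0$. Its eigenvalues are the numbers $-\lambda$, where $\lambda$ is a root of
$$
\chi(\lambda)=(K\lambda^2-m\lambda+\delta+\beta)(1-\tau\lambda)-\beta=\lambda^2(1-\tau\lambda)\big(K-\mathcal K(\lambda)\big).\tag{20}
$$
The corresponding linear mode is
$$
(X,W,h,\Theta-\Theta_+)=\Big(1,\ \lambda,\ \frac{\beta\tau\lambda}{1-\tau\lambda},\ \frac{\beta}{1-\tau\lambda}\Big)e^{-\lambda y}.\tag{21}
$$
All four components are nonzero.

We use the following standard result [3, Chapter 13, §4].

**(A)** Let $\Phi\not\equiv0$ solve a smooth autonomous system $\dot\Phi=\mathcal A\Phi+O(|\Phi|^2)$, where all eigenvalues of $\mathcal A$ have negative real part, and let $\Phi\to0$ as $y\to\infty$. Then
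$$
\Phi(y)=e^{y\mathcal A}\Phi_0+O(e^{-\lambda'y})
$$
for some $\lambda'>\lambda_0>0$ and some nonzero $\Phi_0$ in the sum of the generalized eigenspaces of the eigenvalues with real part $-\lambda_0$.

We call $\lambda_0$ the *decay rate* of the solution.

## 5. Proof of Theorem 3

In three dimensions, complex eigenvalues alone do not imply oscillation, because the orbit might arrive along the real eigendirection. In both parts we identify the direction of arrival by an invariant cone.

### 5.1 Part (a)

Let $N=(X^2+KW^2)^{1/2}$ and $\omega_0=K^{-1/2}+m/K$. The hypothesis gives $\tau\omega_0\le C_0^{-1/2}+C_0^{-1}$. By (17) and (18),
$$
|\dot N|\le C\omega_0(N+|h|)\quad\text{where }N>0,\qquad |BW|\le C\omega_0N .
$$

Near $-\infty$ we have $|h|<N$, since $h\to0$ and $N\to\varepsilon$. At a first point where $|h|=N$, both are positive, because the orbit is not at the equilibrium. At that point
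$$
\frac d{dy}(|h|-N)\le\Big(-\frac1\tau+C\omega_0\Big)N<0
$$
if $C_0$ is large, which is impossible. So $|h|<N$ on $\mathbb R$. Increasing $C_0$ if necessary, we get $\dot N\ge-N/(4\tau)$. Hence the decay rate satisfies $\lambda_0\le1/(4\tau)$.

Since $K>K_*$, formula (20) shows that $\chi$ has no root in $(0,1/(2\tau)]$. The roots with real part $\lambda_0$ therefore form a single nonreal conjugate pair. By (A) and (21), $X$ and $\Theta-\Theta_+$ change sign infinitely often. The same holds for $u-u_+$, which is a multiple of $X$. ∎

### 5.2 Part (b)

In normalized variables $v_1=p_-=p_++\varepsilon$. The inequality $v_1>v_-$ is equivalent to $v_-<(\gamma+1)/(3\gamma-1)$, and the hypothesis on $\kappa$ reads $4K(v_1-v_-)>m^2v_1^4$. We fix the shock, $m$ and $K$, and let $\tau\to\infty$. In this subsection, constants may depend on everything except $\tau$.

*Interior oscillations.* System (16) is smooth in the parameter $1/\tau$, including at $1/\tau=0$, and the left state is always an equilibrium. At $1/\tau=0$ the plane $\Theta=\Theta_-$ is invariant, and on it
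$$
\dot v=v^{3/2}Y,\qquad K\dot Y=v^{1/2}(v-v_-)(v_1-v)-mv^3Y .
$$
The point $(v_-,0)$ is a saddle of this planar system. The function
$$
\tfrac12KY^2+\int_{v_-}^v\frac{(r-v_-)(r-v_1)}r\,dr
$$
has derivative $-mv^3Y^2$, and so it is negative on the right unstable branch. That branch is therefore bounded, stays in $v>v_-$, and converges to $(v_1,0)$. The characteristic polynomial there is $K\lambda^2+mv_1^3\lambda+v_1^2(v_1-v_-)$, whose roots are nonreal. So $Y$ changes sign infinitely often on this branch.

At $1/\tau=0$, the left state of the full system has one positive, one zero and one negative eigenvalue. The local strong unstable manifold of the positive eigenvalue depends continuously on the parameter [13, §5]. For small $1/\tau>0$, its right branch is the profile. Continuous dependence on a bounded interval gives at least $n$ sign changes of $Y$ for all large $\tau$.

*Monotone tails.* The left tail is strictly monotone by (11). For the right tail put $\vartheta=\Theta-\Theta_+$. Then
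$$
vP-\Theta=-(v-1)(v-p_+)-\vartheta,\qquad v-p_+>1-\frac\delta g-\frac{1-\delta}\gamma>0 .
$$
For a small $q>0$, define
$$
V=\tfrac12KY^2+\int_1^v\frac{(r-1)(r-p_+)}r\,dr+q(v-1)Y .
$$
Its derivative is
$$
\dot V=-mv^3Y^2-v^{1/2}Y\vartheta+qv^{3/2}Y^2-\frac qK\Big[v^{1/2}(v-p_+)(v-1)^2+(v-1)(v^{1/2}\vartheta+mv^3Y)\Big].
$$
By (17) and Young's inequality, we can fix $q$ so that $V$ is comparable to $(v-1)^2+Y^2$ and the first inequality below holds. The second follows from (16) and (17):
$$
\dot V\le-C^{-1}V+C\vartheta^2,\qquad \tau|\dot\vartheta|\le C(\sqrt V+|\vartheta|).
$$

Since $\Theta_->\Theta_+$, we can choose $S\ge2C^2$ with $V<S\vartheta^2$ at the left state. At a first point where $V=S\vartheta^2$, we would have $\vartheta\ne0$ and
$$
\frac d{dy}(V-S\vartheta^2)\le S\Big(-\frac1{2C}+\frac{2C(1+\sqrt S)}\tau\Big)\vartheta^2<0
$$
for large $\tau$, which is impossible. Thus $V<S\vartheta^2$ on $\mathbb R$. It follows that $|\dot\vartheta|\le C'|\vartheta|/\tau$, so the decay rate is at most $C'/\tau$.

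As $\tau\to\infty$, the polynomial $\chi/\tau$ tends to $-\lambda(K\lambda^2-m\lambda+\delta+\beta)$, whose two nonzero roots have positive real part. For large $\tau$, only one root of $\chi$ can have real part at most $C'/\tau$, and that root is real and simple. By (A) and (21), $W$ and $h$ have no zeros for large $y$. ∎

## 6. Proof of Theorem 2

Rescaling $\xi$ and $y$ by $\nu$ replaces $(m,\tau,K,K_*)$ by $(m/\nu,\tau/\nu,K/\nu^2,K_*/\nu^2)$. So we may assume $\nu=1$. We decrease $\delta_0$ finitely many times, each time in a way that depends only on $\gamma$. By (5),
$$
\beta\ge\frac{\gamma-1}{2\gamma},\qquad m\le1,\qquad \tau\le\frac1\beta\le C,\qquad \frac1{4\delta}<K_*\le\frac C\delta.\tag{22}
$$

If $K>K_*$, then $K>1/(4\delta)\ge C_0\tau(m+\tau)$ for small $\delta_0$. So part (a) follows from Theorem 3(a). From now on $K\le K_*$.

### 6.1 An oscillator estimate

The constants in the next lemma do not depend on whether the oscillator is overdamped or underdamped. This is what makes Theorem 2 uniform in the three coefficients.

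**Lemma 5.** Let $A,d,F>0$. Suppose that on an interval $(-\infty,z_1)$, with $z_1\le\infty$,
$$
AU_{zz}+\tilde d(z)U_z+U=r(z),\qquad \tfrac12d\le\tilde d\le2d,\qquad |r|\le dF,
$$
and that $U,U_z$ are bounded near $-\infty$. Then, with an absolute constant $C$,
$$
|U|\le CF(d+\sqrt A),\qquad |U_z|\le CF .
$$

*Proof.* Put $q=\frac1{16}\min(d/A,1/d)$ and $V=\frac12(AU_z^2+U^2)+qAUU_z$. Since $q^2A\le1/256$, $V$ lies between $\frac14(AU_z^2+U^2)$ and $AU_z^2+U^2$. We compute
$$
V_z=-(\tilde d-qA)U_z^2-qU^2-q\tilde dUU_z+r(U_z+qU).
$$
We have $\tilde d-qA\ge\frac7{16}d$, and
$$
q\tilde d|UU_z|\le\tfrac q2U^2+\tfrac d8U_z^2,\qquad
|r|(|U_z|+q|U|)\le\tfrac d{16}U_z^2+\tfrac q4U^2+\Big(\frac4d+q\Big)r^2 .
$$
Hence
$$
V_z\le-\tfrac d4U_z^2-\tfrac q4U^2+5dF^2\le-\tfrac q4V+5dF^2 .
$$
Integrating from $-\infty$ gives $V\le320F^2\max(A,d^2)$. This proves the bound on $U$, and also the bound on $U_z$ when $d\le\sqrt A$.

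If $d>\sqrt A$, then $A(U_z)_z+\tilde dU_z=r-U$, and $|r-U|\le CdF$. Integrating this first-order equation from $-\infty$ gives $|U_z|\le CF$. ∎

### 6.2 Reduction to the oscillator, and small $\delta K$

Let $\Pi=vP-\Theta$ and $D=-\frac{d}{dv}(vP)=\beta+\delta-2X$. By (16),
$$
\Pi=Kv^{-1/2}\dot Y+mv^{5/2}Y,\qquad \tau\dot\Pi+\Pi=f-\tau Dv^{3/2}Y-\tfrac{\gamma-1}2KY^2.\tag{23}
$$
Eliminate $\Pi$ and put $G=mv^3+\tau v^2D$. This gives
$$
\tau K\ddot Y+\Big(K+\tau mv^3-\tfrac12\tau Kv^{1/2}Y\Big)\dot Y+GY+\Big(\tfrac52\tau mv^{7/2}+\tfrac{\gamma-1}2Kv^{1/2}\Big)Y^2=v^{1/2}f.\tag{24}
$$
As long as $v_-<v<1$, we have $G=1+O(\delta)$, and we define
$$
\zeta=\frac{v-v_-}\varepsilon,\qquad \phi=\frac{v^{1/2}f}G,\qquad Y=\phi\,(1+U),\qquad dz=\delta\sqrt G\,dy .
$$

Let $\mathcal O$ denote any polynomial in $U$, of bounded degree, whose coefficients are smooth functions of $\zeta\in[0,1]$ with each derivative bounded in terms of $\gamma$ and its order only. By (22), $v$, $G$ and their fixed powers have the form $1+\delta\mathcal O$. Since $f=\delta\varepsilon\zeta(1-\zeta)$, we have $\phi=\delta^2\mathcal O$ and $d\phi/dv=\delta\mathcal O$. Using $\dot v=v^{3/2}\phi(1+U)$, we find
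$$
\zeta_z=\mathcal O,\qquad \phi_z=\phi\,\mathcal O,\qquad
\dot Y=\delta\sqrt G\,\phi\,(U_z+\mathcal O),\qquad \ddot Y=\delta^2G\phi\,(U_{zz}+\mathcal OU_z+\mathcal O).\tag{25}
$$

In (24), the coefficient of $\dot Y$ is $(K+\tau m)(1+\delta\mathcal O)$, and the term containing $Y^2$ is $(K+\tau m)\delta^2\phi\,\mathcal O$. Put
$$
A=\delta^2\tau K,\qquad d=\delta(K+\tau m).
$$
Then $A\le C\delta d$ and $d+\sqrt A\le C\delta(1+K)$. Dividing (24) by $G\phi$ gives
$$
AU_{zz}+d(1+\delta\mathcal O)U_z+U=d\,\mathcal O.\tag{26}
$$

Near the left state, the unstable manifold is a smooth graph over $v$, on which $Y$ and $\phi$ both have a simple zero at $v_-$. So $U$ is a smooth function of $v$ up to $v_-$, and all its $z$-derivatives are bounded near $-\infty$.

Divide (24) by $Y$ and let $y\to-\infty$. The ratios $\dot Y/Y$ and $\ddot Y/Y$ tend to the unstable eigenvalue and its square. Hence $G(v_-)/(1+U(-\infty))>G(v_-)$, that is, $-1<U(-\infty)<0$.

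Let $(-\infty,y_1)$ be the maximal interval on which $v_-<v<1$ and $|U|<1$. For small $\delta_0$, Lemma 5 applies to (26) on this interval and gives
$$
|U|\le \bar C\delta(1+K),\qquad \bar C=\bar C(\gamma).
$$
Fix $\eta=1/(4\bar C)$ and require $\delta_0\le\eta$.

Suppose $\delta K\le\eta$. Then $|U|\le\frac12$ on $(-\infty,y_1)$. Also $0<\dot v\le C\delta(1-v)$, so $v$ cannot reach $1$ at a finite $y_1$. Hence $y_1=\infty$. The profile is strictly monotone by (19), and
$$
\tfrac12\le1+U\le\tfrac32\quad\text{on }\mathbb R.\tag{27}
$$

### 6.3 The range $\eta/\delta\le K\le K_*$

In this range $K$ is comparable to $1/\delta$. Since $\mathcal K(\lambda)\to-\infty$ as $\lambda\downarrow0$, there is $\lambda\in(0,1/(2\tau)]$ with $\mathcal K(\lambda)=K$. Put $\rho=\beta\tau/(1-\tau\lambda)$. The equation for $\lambda$ reads
$$
K\lambda+\frac\delta\lambda=m+\rho\le2.\tag{28}
$$
In particular $\lambda\le2/K=O(\delta)$. Set $\omega=\delta^{-1/2}$ and
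$$
Z_1=f-h+2W,\qquad Z_2=\lambda X-W,\qquad Z_3=h-\rho W+\omega Z_2 .
$$

**Claim.** $W,Z_1,Z_2,Z_3$ are positive on $\mathbb R$.

*Proof.* By (18),
$$
K\dot W=bZ_1-(2b+mv^3)W.\tag{29}
$$
Near $-\infty$ we have $W,\dot W>0$ by (11), so $Z_1>0$. Also $Z_2\to\lambda\varepsilon$ and $Z_3\to\omega\lambda\varepsilon$. Let $(-\infty,y_1)$ be the maximal interval on which all four functions are positive. We work on this interval.

Here $0<X<\varepsilon$ and $0<W<\lambda X$. By (19) and $Z_1>0$, we also have $0<h<f+2W$. So $f,W,h=O(\delta X)$ and $E=O(\delta X^2)$. From $\Theta=vP-f+h+(\gamma-1)E$ we get $p=p_++O(X)$, and hence $B=\beta+O(X)$. Thus (18) becomes
$$
\begin{aligned}
\dot X&=-W+O(\delta X^2),\\
K\dot W&=\delta X-gX^2-h-mW+O(\delta X^2),\\
\dot h&=-h/\tau+\beta W+O(\delta X^2).
\end{aligned}\tag{30}
$$

*The function $Z_1$.* Use (18), (29), $h=f+2W-Z_1$, $|f_v|\le\delta$ and $1/K=O(\delta)$. They give
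$$
\dot Z_1=\Big(\frac{2b}K-\frac1\tau\Big)Z_1+\frac f\tau+\Big(\frac2\tau-\beta+O(\delta)\Big)W.\tag{31}
$$
The coefficient of $W$ is positive because $1/\tau\ge\beta$.

*The function $Z_2$.* By (30) and (28),
$$
\begin{aligned}
K\dot Z_2&=h-\rho W-\frac\delta\lambda Z_2+(g+O(\delta))X^2\\
&=Z_3-\Big(\omega+\frac\delta\lambda\Big)Z_2+(g+O(\delta))X^2 .
\end{aligned}\tag{32}
$$

*The function $Z_3$.* We have $\dot W=-\lambda W-\dot Z_2+O(\delta X^2)$ and $\beta-\rho/\tau+\rho\lambda=0$. Therefore
$$
\dot Z_3=-\frac{Z_3-\omega Z_2}\tau+(\rho+\omega)\dot Z_2+O(\delta X^2).
$$
Substituting (32) gives
$$
\begin{aligned}
\dot Z_3={}&\Big(\frac{\rho+\omega}K-\frac1\tau\Big)Z_3+\Big[\frac\omega\tau-\frac{(\rho+\omega)(\omega+\delta/\lambda)}K\Big]Z_2\\
&+\Big[\frac{(\rho+\omega)(g+O(\delta))}K+O(\delta)\Big]X^2 .
\end{aligned}\tag{33}
$$
By (22) and (28), the first square bracket is at least $\beta\delta^{-1/2}-C$. The second is at least $C^{-1}\delta^{1/2}-C\delta$. Both are positive for small $\delta_0$.

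By (29) and (31)–(33), each of the four functions satisfies an inequality $\dot q\ge-C'q$ with a finite constant $C'$. None can vanish at a finite $y_1$. ∎

So the profile is strictly monotone, including at $K=K_*$. We next show that $W$ is comparable to $f$.

*Upper bound.* If $X\le\varepsilon/2$, then $f\ge\delta X/2$, and so $W<\lambda X\le Cf$. For the other half, (18) gives
$$
KW\frac{dW}{dv}\le\frac ba f\le C\delta(v-v_-).
$$
Integrating from $v_-$ and using $1/K=O(\delta)$ gives $W\le C\delta(v-v_-)$. If $X\ge\varepsilon/2$, then $f\ge\delta(v-v_-)/2$, so again $W\le Cf$.

*Lower bound.* By (29), $\dot W\ge-C\delta W\ge-W/(2\tau)$. Thus $W(y')\le W(y)e^{(y-y')/(2\tau)}$ for $y'<y$, and (19) gives $h\le CW$. Since $K|f_v|\le C$, the positive ratio $\psi=W/f$ satisfies
$$
K\dot\psi=b-\frac{bh+mv^3W}f-Kf_va\psi^2\ge\tfrac12-C\psi-C\psi^2 .
$$
Choose $\psi_0=\psi_0(\gamma)>0$ so that the right side is at least $\frac14$ for $0<\psi\le\psi_0$. If $\psi\le\psi_0$ at some point, then $\dot\psi\ge1/(4K)$ at all earlier points, which contradicts $\psi>0$. So $W\ge\psi_0f$.

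Together with (27), this proves
$$
C^{-1}\le1+U\le C\quad\text{on }\mathbb R,\qquad\text{for all }0<K\le K_*.\tag{34}
$$

### 6.4 The pointwise estimates

By (34), after a last reduction of $\delta_0$, Lemma 5 applies to (26) on all of $\mathbb R$. It gives
$$
|U|\le C\delta(1+K)\le C\Big(\delta+\frac K{K_*}\Big),\qquad |U_z|\le C .
$$
We have $v'=v\dot v=v^3G^{-1}f(1+U)$ and $v^3G^{-1}=1+O(\delta)$. With (34), this proves (6).

Differentiate (26) $j\ge1$ times. The function $\partial_z^jU$ satisfies an equation with the same coefficients on the left. Its right side is $d$ times a polynomial in $U,\dots,\partial_z^jU$ whose coefficients are bounded in terms of $\gamma$ and $j$. If these derivatives are bounded, Lemma 5 bounds $\partial_z^{j+1}U$. By induction,
$$
|\partial_z^jU|\le C_j\qquad\text{for all }j.
$$
No further reduction of $\delta_0$ is needed.

Let $\mathcal P$ denote any polynomial in $U$ and its $z$-derivatives with coefficients of type $\mathcal O$. By (25), both $\partial_y$ and $\partial_\xi=v\partial_y$ send an expression $\phi\mathcal P$ to an expression $\delta\phi\mathcal P$. We have $v'=\phi\mathcal P$. By (23) and $\delta K\le C$, we also have $\Pi=\phi\mathcal P$. Therefore
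$$
\Theta'=-Dv'-\Pi'=-\beta v'+\delta\phi\mathcal P,\qquad
\partial_\xi^jv=\delta^{j-1}\phi\mathcal P,\qquad \partial_\xi^j\Theta=\delta^{j-1}\phi\mathcal P .
$$
Each $\mathcal P$ here is bounded in terms of $\gamma$ and $j$, and $\phi\le Cv'$ by (34). Undoing the normalizations gives (7). This completes the proof of Theorem 2. ∎
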